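\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ball}{{\mathcal B}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\cco}{\overline{\mathrm{co}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ck}{ck}
\DeclareMathOperator{\kk}{k}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Boundaries determine relative weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $B$ be a boundary for a Banach space $X$. Pfitzner proved that bounded $\sigma(X,B)$-compact sets are weakly compact. We prove the relative version: a bounded set is relatively weakly compact as soon as each of its sequences has a $\sigma(X,B)$-cluster point somewhere in $X$. The proof also extends a theorem of Moors, and Hardtke's quantitative form of it with the optimal constant, to all boundaries. By contrast, it is not enough that each sequence has pointwise cluster points arbitrarily close to $X$, even for convex sets. Under the continuum hypothesis, the distance from the whole pointwise closure to $X$ does control weak non-compactness, again with the optimal constant.
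\end{abstract}
\maketitle

\noindent
We study compactness for pointwise convergence on the following sets of functionals.

\begin{definition}
Let $X$ be a real Banach space and let $K\subset X^*$ be non-empty, convex and $w^*$-compact. A set $B\subset K$ is a boundary of $K$ if every $x\in X$ attains its maximum over $K$ at a point of $B$. A boundary of the dual unit ball is called a boundary for $X$.
\end{definition}

\noindent
Pfitzner \cite{Pf} showed that if $B$ is a boundary for $X$, then every bounded $\sigma(X,B)$-compact set $A$ is weakly compact. This answered a question of Godefroy \cite{Go}; the case of extreme points is due to Bourgain and Talagrand \cite{BT}. The published version of \cite{Pf} needs only countable compactness, and Hardtke \cite{Ha} replaced the cluster point of a sequence by a point common to the $\sigma(X,B)$-closed convex hulls of its tails. In both results this point has to lie in $A$, because the proof applies the hypothesis a second time, to a sequence of such points.

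The relative statement, in which the point may lie anywhere in $X$ as in Eberlein's theorem, seems to have been known only in special cases. These include the extreme points \cite{BT,Mo}, the spaces $C(K)$ \cite{CG} and $l^1(I)$ \cite{CS}, and also $w^*$-separable boundaries, $L^1$-preduals and spaces not containing $l^1$ \cite{Ha}. In the listed cases \cite{Ha} contains a quantitative version as well.

Theorems \ref{main} and \ref{hulls} give the relative statement and Hardtke's quantitative version for every boundary of every Banach space. From \cite{Pf} we take the idea of stabilizing oscillations and then using Simons' equality to make cluster points realize an extremal value exactly. The new step is to stabilize a convex function instead of a number and to work at a point where it is G\^ateaux differentiable. Two cluster points of the original sequence then suffice. Theorem \ref{example} shows that approximate cluster points cannot replace exact ones, however small the error. Theorem \ref{closure} recovers a sharp estimate when all pointwise cluster points are close to $X$. This last theorem assumes the continuum hypothesis, and we do not know whether that assumption can be removed. No other result uses it.
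\smallskip

All spaces are real, bounded means norm bounded, and $\ball(X)$ is the closed unit ball. The prefix ``$B$-'' refers to $\sigma(X,B)$. We write $\cco$ and $\cco^B$ for the norm closed and the $B$-closed convex hull in $X$. The letters $L,M,P,Q$ stand for infinite subsets of $\N=\{1,2,\dots\}$, and $L\subset^*M$ means that $L\setminus M$ is finite. Simons' equality \cite{Si} states that if $B$ is a boundary of $K$ and $(z_n)$ is bounded in $X$, then
\begin{equation}\label{simons}
\sup_{b\in B}\limsup_n b(z_n)=\sup_{x^*\in K}\limsup_n x^*(z_n).
\end{equation}
Mazur's theorem states that a continuous convex function on a separable Banach space is G\^ateaux differentiable on a dense set. For this, for Ekeland's principle and for subdifferentials we refer to \cite{Ph}.
\bigskip

Let $B$ be a boundary of $K$ and let $(x_n)$ be bounded in $X$. We say that $(x_n)$ \emph{traps} a point $x\in X$ if
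\[
\liminf_n b(x_n)\leq b(x)\leq\limsup_n b(x_n)\quad\text{for all }b\in B.
\]
A sequence traps its $B$-cluster points and, more generally, all points of $\bigcap_k\cco^B\{x_n:n\geq k\}$. Let $Y$ be the closed linear span of the $x_n$ and put
\begin{align*}
\osc_M(b)&=\limsup_{n\in M}b(x_n)-\liminf_{n\in M}b(x_n),\\
p_M(y)&=\sup_{b\in B}\big(b(y)+\osc_M(b)\big),\qquad y\in Y.
\end{align*}
The number $p_M(0)$ is the modulus $\delta_B$ of \cite{Pf}. The functions $p_M$ are convex and Lipschitz, and $p_L\leq p_M$ if $L\subset^*M$. Call $M$ \emph{stable} if $p_L=p_M$ for all $L\subset M$. Infinite subsets of a stable set are stable.

\begin{lemma}\label{stable}
There is a stable set.
\end{lemma}

\begin{proof}
Let $(y_k)$ run through a countable dense subset of $Y$, taking each value infinitely often. Choose $\N=M_0\supset M_1\supset\cdots$ with
\[
p_{M_k}(y_k)\leq\inf_{L\subset M_{k-1}}p_L(y_k)+1/k,
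\]
and take $M$ with $M\subset^*M_k$ for all $k$. If $L\subset M$, then
\[
p_L(y_k)\leq p_M(y_k)\leq p_{M_k}(y_k)\leq p_L(y_k)+1/k
\]
for all $k$. So $p_L$ and $p_M$ agree on a dense set, hence on $Y$.
\end{proof}

The next lemma uses the following case of the Galvin--Prikry theorem \cite{GP}. If $\mathcal A$ is closed in the space of infinite subsets of $\N$ with the product topology, then every $L$ contains an $L'$ whose infinite subsets lie all in $\mathcal A$ or all outside $\mathcal A$. We apply it as in Farahat's proof of Rosenthal's $l^1$-theorem.

\begin{lemma}\label{pair}
Let $M$ be stable and let $w\in Y$. There are $P,Q\subset M$ and a sequence $(b_k)$ in $B$ such that, for every $k$, the two limits below exist and
\begin{equation}\label{gap}
b_k(w)+\lim_{n\in P}b_k(x_n)-\lim_{n\in Q}b_k(x_n)>p_M(w)-2/k.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal A_k$ consist of the sets $\{l_1<l_2<\cdots\}$ for which some $x^*\in K$ satisfies
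\[
x^*(w+x_{l_{2j-1}}-x_{l_{2j}})\geq p_M(w)-1/k\quad\text{for all }j.
\]
If these inequalities have no common solution in $K$, then by compactness finitely many of them have none. Thus $\mathcal A_k$ is closed. Every $L\subset M$ contains a member of $\mathcal A_k$. Indeed, stability gives $b\in B$ with $b(w)+\osc_L(b)>p_M(w)-1/k$, and we select indices in $L$ at which $b(x_n)$ is alternately close to its upper and to its lower limit along $L$. Hence there are $M\supset L_1\supset L_2\supset\cdots$ such that all infinite subsets of $L_k$ belong to $\mathcal A_k$. Take $P_0=Q_0\subset M$ with $P_0\subset^*L_k$ for all $k$.

Suppose that $P_{k-1},Q_{k-1}\subset P_0$ have been defined. Choose $l_1<l_2<\cdots$ in $L_k$ with $l_{2j-1}\in P_{k-1}$ and $l_{2j}\in Q_{k-1}$. These indices form a member of $\mathcal A_k$, so \eqref{simons} gives $b_k\in B$ with
\[
\limsup_j b_k(w+x_{l_{2j-1}}-x_{l_{2j}})>p_M(w)-2/k.
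\]
Passing to a subsequence of the $j$, we obtain $P_k\subset P_{k-1}$ and $Q_k\subset Q_{k-1}$ along which $b_k(x_n)$ converges and for which \eqref{gap} holds. Finally take $P,Q\subset M$ with $P\subset^*P_k$ and $Q\subset^*Q_k$ for all $k$.
\end{proof}

\begin{theorem}\label{main}
Let $B$ be a boundary of $K$ and let $(x_n)$ be a bounded sequence each of whose subsequences traps a point of $X$. Then some subsequence converges pointwise on $K$ to every point that it traps.

In particular, if $B$ is a boundary for $X$ and $A\subset X$ is bounded, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ is relatively weakly compact.
\item[(ii)] Every sequence in $A$ has a $B$-cluster point in $X$.
\item[(iii)] Every sequence in $A$ traps a point of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a stable set $M$ and write $p=p_M$ and $\varphi(x)=\max_{b\in B}b(x)$. We claim that $p(0)=0$.

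Suppose that $p(0)>0$. Then $p>\varphi$ on a neighbourhood of $0$ in $Y$. By Mazur's theorem there is $w\in Y$ with $p(w)>\varphi(w)$ at which $p$ has a G\^ateaux derivative $y^*\in Y^*$. Shrinking $M$ does not change $p$, so we may assume that $(y^*(x_n))_{n\in M}$ converges.

Apply Lemma \ref{pair} to this $M$ and to $w$. Let $u$ and $v$ be trapped by $(x_n)_{n\in P}$ and $(x_n)_{n\in Q}$ respectively. The two limits in \eqref{gap} are then $b_k(u)$ and $b_k(v)$, so $\varphi(w+u-v)\geq p(w)$. As $B$ is a boundary, some $b_0\in B$ satisfies
\begin{equation}\label{lower}
b_0(w)+b_0(u-v)\geq p(w).
\end{equation}
Since $P,Q\subset M$, we also have $b_0(u-v)\leq\osc_M(b_0)$, and therefore
\begin{equation}\label{upper}
b_0(y)+b_0(u-v)\leq p(y)\quad\text{for all }y\in Y.
\end{equation}
Subtracting \eqref{lower} from \eqref{upper} gives $b_0(y-w)\leq p(y)-p(w)$ on $Y$. Thus $b_0|_Y$ is a subgradient of $p$ at $w$, which forces $b_0|_Y=y^*$. It follows that $\osc_M(b_0)=0$ and $b_0(u-v)\leq0$. Now \eqref{lower} yields $p(w)\leq b_0(w)\leq\varphi(w)$, contrary to the choice of $w$. The claim is proved.

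So $(b(x_n))_{n\in M}$ converges for every $b\in B$. If $(x_n)_{n\in M}$ traps $x$, the limit is $b(x)$. By \eqref{simons}, applied to $\pm(x_n-x)_{n\in M}$, the convergence holds at every point of $K$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iii)$\Rightarrow$(i) follows from the first part and the Eberlein--\v Smulian theorem.
\end{proof}

On a weakly compact set the weak topology and $\sigma(X,B)$ coincide, and the weak topology is angelic. Hence $(\ball(X),\sigma(X,B))$ is angelic for every boundary $B$ for $X$. The general form of Pfitzner's theorem \cite[Th.~2]{Pf2} is obtained by applying the first part of Theorem \ref{main} to unit vectors of $l^1(A)$.
\bigskip

We measure the weak non-compactness of a bounded set $A$ by
\[
\gamma(A)=\sup\big|\lim_m\lim_n x_m^*(x_n)-\lim_n\lim_m x_m^*(x_n)\big|,
\]
where $(x_n)$ and $(x_m^*)$ range over the sequences in $A$ and $\ball(X^*)$ for which the limits exist. Every point of the $w^*$-closure of $A$ in $X^{**}$ has distance at most $\gamma(A)$ from $X$ \cite[Prop.~8]{FHMZ}.

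If the two iterated limits differ by $d\geq0$, then
\begin{equation}\label{half}
\sup_{x^*\in\ball(X^*)}\liminf_n x^*(x_n-x)\geq d/2\quad\text{for every }x\in X.
\end{equation}
To see this, let $z^*$ be a $w^*$-cluster point of $(x_m^*)$. The numbers $\lim_n x_m^*(x_n-x)$ cluster at $\lim_m\lim_n x_m^*(x_n)-z^*(x)$, and this value differs by $d$ from $\lim_n z^*(x_n-x)$. One of the two has modulus at least $d/2$, so the functionals $\pm x_m^*$ and $\pm z^*$ give \eqref{half}.

For extreme points, part (a) below is due to Moors \cite{Mo} and part (b) to Hardtke \cite{Ha}. With Theorem \ref{main} available, we can follow their line of argument.

\begin{theorem}\label{hulls}
Let $B$ be a boundary for $X$.
\begin{enumerate}
\item[(a)] Every bounded sequence in $X$ has a subsequence $(z_n)$ such that $\cco^B\{z_n:n\geq k\}=\cco\{z_n:n\geq k\}$ for all $k$.
\item[(b)] Let $A\subset X$ be bounded and let $\eps\geq0$. If
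\[
\bigcap_k\big(\cco^B\{x_n:n\geq k\}+\eps\ball(X)\big)\neq\emptyset
\]
for every sequence $(x_n)$ in $A$, then $\gamma(A)\leq2\eps$. The constant $2$ is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If there is a weakly convergent subsequence, the closed convex hulls of its tails are weakly compact by Krein's theorem, hence $B$-closed. Otherwise Theorem \ref{main} provides a subsequence $(z_n)$ which traps no point. Let $z$ be the $B$-limit of a net of convex combinations of the $z_n$, $n\geq k$. Along a subnet, the coefficient of each $z_n$ converges to some $\lambda_n\geq0$, with $\lambda_n=0$ for $n<k$. Put $\theta_m=1-\sum_{n<m}\lambda_n$, $\theta=\lim_m\theta_m\geq0$ and $z'=z-\sum_n\lambda_nz_n$. For $b\in B$ and all $m$,
\[
\theta_m\inf_{n\geq m}b(z_n)\leq b(z)-\sum_{n<m}\lambda_nb(z_n)\leq\theta_m\sup_{n\geq m}b(z_n).
\]
Hence $\theta\liminf b(z_n)\leq b(z')\leq\theta\limsup b(z_n)$. If $\theta$ were positive, $(z_n)$ would trap $z'/\theta$. So $\theta=0$ and $z'=0$, which gives $z\in\cco\{z_n:n\geq k\}$. The other inclusion is trivial.

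(b) Let $(x_n)$ in $A$ and $(x_m^*)$ in $\ball(X^*)$ have iterated limits differing by $d$. We may replace $(x_n)$ by a subsequence as in (a). The hypothesis then gives $x\in X$ within $\eps$ of $\cco\{x_n:n\geq k\}$ for every $k$. Thus $\liminf_n x^*(x_n-x)\leq\eps$ for all $x^*\in\ball(X^*)$, and \eqref{half} yields $d\leq2\eps$.

The set $A=\ball(l^1)$ satisfies the hypothesis with $\eps=1$. It has $\gamma(A)=2$, as one sees from the unit vectors and the functionals $x_m^*$ equal to $1$ on the first $m$ coordinates and to $-1$ on the others.
\end{proof}
\bigskip

In Theorem \ref{hulls} the closures are taken inside $X$. Alternatively one can regard $X$ as a subspace of $l^\infty(B)$, where every bounded sequence has pointwise cluster points. This leads to the quantities
\begin{align*}
\ck_B(A)&=\sup_{(x_n)\subset A}\ \inf\{\dist(f,X): f\text{ a pointwise cluster point of }(x_n)\},\\
\kk_B(A)&=\sup\{\dist(f,X): f\text{ in the pointwise closure of }A\}.
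\end{align*}
If $B$ is the whole dual ball, it is known that $\gamma/2\leq\ck_B\leq\kk_B\leq\gamma$, see \cite[\S3]{CKS}. For general boundaries there is no estimate of $\gamma$ by $\ck_B$ at all.

\begin{theorem}\label{example}
There are a Banach space $X$ isomorphic to $l^1(\mathfrak c)$, a boundary $B$ for $X$, and an isometric copy of $l^1$ in $X$ whose unit ball $A$ satisfies $\ck_B(A)=0$, although $\gamma(A)=2$.
\end{theorem}

The finite set systems in the proof are of the kind used to construct pathological submeasures, cf.\ \cite{HC}. A related use of an ultrafilter occurs in the example of \cite{GHM} concerning Krein's theorem.

\begin{proof}
Put $c_n=2^{-n^2}$. Split $\N$ into consecutive intervals $I_1,I_2,\dots$ with $|I_n|=m_n^n$, where the integers $m_n$ are chosen recursively so that
\begin{equation}\label{size}
\frac{n}{m_n}\Big(1+\sum_{l<n}|I_l|\Big)\leq\frac{c_n}{n}.
\end{equation}
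Identify $I_n$ with $\{1,\dots,m_n\}^n$. For $i\leq m_n$ let $I_{n,i}$ be the set of $n$-tuples in which $i$ occurs. Any $n$ of the sets $I_{n,i}$ have a common point, and no point lies in more than $n$ of them.

Let $\Gamma$ be the set of all pairs $\alpha=(\eps_\alpha,(g_k^\alpha)_k)$, where $0<\eps_\alpha\leq1$ and $(g_k^\alpha)_k$ is a sequence of disjointly supported norm one vectors in $l^1$. As $|\Gamma|=\mathfrak c$, there are infinite sets $D_\alpha\subset\N$, $\alpha\in\Gamma$, with pairwise finite intersections. For fixed $\alpha$, the sets
\begin{equation}\label{filter}
\bigcup\{I_{n,i_n}: n\in D_\alpha,\ n\geq n_0\},
\end{equation}
with arbitrary $n_0$ and arbitrary $i_n\leq m_n$, have the finite intersection property. Let $\U_\alpha$ be an ultrafilter containing them all. It is necessarily free.

For $t\in\ball(l^\infty)$ put
\[
\chi_{\alpha,n}(t)=\max_{i\leq m_n}\ \min_{k\in I_{n,i}}\frac{1+t(g_k^\alpha)}{2},
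\qquad
\psi_\alpha(t)=\eps_\alpha\sum_{n\in D_\alpha}c_n\chi_{\alpha,n}(t).
\]
These functions are $w^*$-continuous, with $0\leq\chi_{\alpha,n}\leq1$ and $0\leq\psi_\alpha\leq\eps_\alpha$. Let $C$ be the set of all $(t,s)\in\ball(l^\infty)\times l^\infty(\Gamma)$ such that
\[
-1-\psi_\alpha(-t)\leq s_\alpha\leq1+\psi_\alpha(t)\quad\text{for all }\alpha.
\]
It is symmetric and lies between the unit ball of $l^\infty(\N\sqcup\Gamma)$ and twice that ball. So the supremum over $C$ is an equivalent norm on $X=l^1\oplus l^1(\Gamma)$. With $\sigma_\beta=\sgn a_\beta$ it is given by
\[
\norm{(y,a)}=\norm{a}_1+\max_{t\in\ball(l^\infty)}\Phi(t),
\qquad
\Phi(t)=t(y)+\sum_\beta|a_\beta|\,\psi_\beta(\sigma_\beta t).
\]
In particular the summand $l^1$ keeps its norm. Let $B$ consist of the norm one functionals $(t,s)\in C$ satisfying
\begin{equation}\label{near}
\big|s_\alpha-\lim_{k,\U_\alpha}t(g_k^\alpha)\big|\leq\eps_\alpha\quad\text{for all }\alpha.
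\end{equation}

We show that $B$ is a boundary. Fix $(y,a)\neq0$ and a point $t$ at which the $w^*$-continuous function $\Phi$ is maximal. We claim that
\begin{equation}\label{claim}
\lim_{k,\U_\alpha}t(g_k^\alpha)=\sigma_\alpha\quad\text{whenever }a_\alpha\neq0.
\end{equation}
Fix such an $\alpha$ and $n\in D_\alpha$. For $i\leq m_n$ let $t_i$ be equal to $\sigma_\alpha\sgn g_k^\alpha$ on the support of $g_k^\alpha$ for each $k\in I_{n,i}$, and equal to $t$ elsewhere. Then $\chi_{\alpha,n}(\sigma_\alpha t_i)=1$. Each coordinate of $t$ is altered for at most $n$ values of $i$. Writing $\mathbb E$ for the average over $i\leq m_n$, we get
\[
\mathbb E\,|(t_i-t)(z)|\leq\frac{2n}{m_n}\norm{z}_1\quad\text{for all }z\in l^1.
\]
By \eqref{size} it follows that $\mathbb E\,|(t_i-t)(y)|\leq2c_n\norm{y}_1/n$ and that, for all $\beta$ and all $l<n$,
\[
\mathbb E\,|\chi_{\beta,l}(\sigma_\beta t_i)-\chi_{\beta,l}(\sigma_\beta t)|
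\leq\frac12\sum_{k\in I_l}\mathbb E\,|(t_i-t)(g_k^\beta)|\leq\frac{c_n}{n}.
\]
For $l\geq n$ and $(\beta,l)\neq(\alpha,n)$ we bound the change of $\chi_{\beta,l}$ by $1$. Inserting these estimates in $\mathbb E\,\Phi(t_i)\leq\Phi(t)$ and dividing by $c_n$ gives
\[
|a_\alpha|\eps_\alpha\big(1-\chi_{\alpha,n}(\sigma_\alpha t)\big)
\leq\frac{2\norm{y}_1+\norm{a}_1}{n}+\norm{a}_1\sum_{l>n}\frac{c_l}{c_n}
+\sum_{\beta\neq\alpha,\ n\in D_\beta}|a_\beta|.
\]
Let $n\to\infty$ in $D_\alpha$. The first two terms on the right tend to $0$. So does the third, by dominated convergence, since $D_\alpha\cap D_\beta$ is finite for $\beta\neq\alpha$. Hence $\chi_{\alpha,n}(\sigma_\alpha t)\to1$ along $D_\alpha$. This means that $\sigma_\alpha t(g_k^\alpha)\to1$ along a set of the form \eqref{filter}, and \eqref{claim} follows.

Put $s_\alpha=\sigma_\alpha(1+\psi_\alpha(\sigma_\alpha t))$ if $a_\alpha\neq0$, and $s_\alpha=\lim_{k,\U_\alpha}t(g_k^\alpha)$ if $a_\alpha=0$. Then $(t,s)$ belongs to $C$, satisfies \eqref{near} and takes the value $\norm{(y,a)}$ at $(y,a)$. So $B$ is a boundary for $X$.

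Finally, take any sequence in $A=\ball(l^1)$ and any $\eps\in(0,1]$. By the gliding hump argument there is a subsequence $(y_k)$ with $\norm{y_k-y-\lambda g_k}_1\to0$, where $y\in l^1$, $0\leq\lambda\leq2$ and the $g_k$ are disjointly supported norm one vectors. Let $\alpha=(\eps,(g_k))$. The function $f(b)=\lim_{k,\U_\alpha}b(y_k)$ on $B$ is a pointwise cluster point of the sequence. By \eqref{near} it is within $2\eps$ of $(y,\lambda e_\alpha)\in X$, where $e_\alpha$ is the unit vector of $l^1(\Gamma)$ with index $\alpha$. Thus $\ck_B(A)=0$.
\end{proof}
\bigskip

To estimate $\gamma$ by $\kk_B$ we construct an ultrafilter along which a version of \eqref{simons} holds. We regard probabilities on $\N$ as elements of $l^1$. A \emph{system} is a countable set $\mathcal C=\{J_1,J_2,\dots\}$ of non-empty families of subsets of $\N$ which contains the family $\{\{n\}\}$ for each $n$. On the probabilities we consider the convex, norm continuous function
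\[
N(\mu)=\sum_i2^{-i}\sup_{E\in J_i}\mu(E).
\]
A sequence $(\mu_k)$ of probabilities is \emph{null} if $N(\mu_k)\to0$; this does not depend on the enumeration. The system is \emph{admissible} if a null sequence exists. The smallest system is admissible, and by diagonalization so is the union of a countable chain of admissible systems. The iteration in the next proof is a variation on the proof of James' theorem, cf.\ \cite{Pr}.

\begin{lemma}\label{face}
Let $\mathcal C$ be admissible, let $H\subset l^\infty$ be non-empty, convex and $w^*$-compact, and let $r<\sup_{h\in H}\liminf_nh_n$. For $a\in l^1$ denote by $F(a)$ the set of points at which $a$ attains its maximum over $H$. Then there is $a\in l^1$ such that $\mathcal C$ remains admissible when the family
$\big\{\{n:h_n<r\}:h\in F(a)\big\}$ is added to it.
\end{lemma}

\begin{proof}
Put $\varphi(a)=\max_{h\in H}h(a)$ and
\[
\rho(a)=\sup\{\limsup_kh(\mu_k): h\in F(a),\ (\mu_k)\text{ null}\}.
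\]
The function $\rho$ is bounded and $\rho(0)>r$. We first show that for every $a\in l^1$ and $\eta>0$ there is a probability $\nu$ such that, with $a'=a+\eta\nu$,
\begin{equation}\label{step}
N(\nu)\leq\eta,\qquad\min_{h\in F(a')}h(\nu)\geq\rho(a)-\eta,\qquad\rho(a')\geq\rho(a)-2\eta.
\end{equation}
Choose $g\in F(a)$ and a null sequence $(\mu_k)$ with $g(\mu_k)\geq\rho(a)-\eta$ and $N(\mu_k)\leq\eta$ for all $k$. Both inequalities extend to $G=\cco\{\mu_k:k\in\N\}$. By Ekeland's principle there is $\nu\in G$ such that
\begin{equation}\label{ekeland}
\varphi(a+\eta\mu)\geq\varphi(a+\eta\nu)-\tfrac12\eta^2\norm{\mu-\nu}_1\quad\text{for all }\mu\in G.
\end{equation}
If $h\in F(a')$, then $h(a')\geq g(a')$ and $h(a)\leq g(a)$, so $h(\nu)\geq g(\nu)\geq\rho(a)-\eta$. The one-sided derivative of $\varphi$ at $a'$ in a direction $z$ is $\max_{h\in F(a')}h(z)$. Applying \eqref{ekeland} on the segment from $\nu$ to $\mu$ therefore gives $\max_{h\in F(a')}h(\mu-\nu)\geq-\eta$ for each $\mu\in G$. Since $F(a')$ is compact and convex, the minimax theorem provides a single $h\in F(a')$ with $h(\mu-\nu)\geq-\eta$ for all $\mu\in G$. Then $h(\mu_k)\geq\rho(a)-2\eta$ for all $k$, which completes \eqref{step}.

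Take $\eta_k>0$ with $3\sum\eta_k<\rho(0)-r$, and let $W_1$ be the open unit ball of $l^1$. Given an open ball $W_k$, put $\tau_k=\sup_{W_k}\rho$ and pick $a_k\in W_k$ with $\rho(a_k)>\tau_k-\eta_k$. Apply \eqref{step} to $a_k$, with $\eta\leq\eta_k$ so small that $a_k'\in W_k$, and call the resulting probability $\nu_k$. The map $F$ is norm-to-$w^*$ upper semicontinuous. So there is an open ball $W_{k+1}$ around $a_k'$, of radius less than $1/k$ and with closure in $W_k$, such that
\[
h(\nu_k)>\tau_k-2\eta_k\quad\text{whenever }c\in W_{k+1}\text{ and }h\in F(c).
\]
We have $\tau_k-3\eta_k\leq\tau_{k+1}\leq\tau_k$, so $\tau_k$ decreases to some $\tau>r$. Let $a$ be the common point of the $W_k$. The sequence $(\nu_k)$ is null, and
\begin{equation}\label{exact}
\rho(a)\leq\tau\leq\liminf_kh(\nu_k)\quad\text{for all }h\in F(a).
\end{equation}

Fix $h\in F(a)$ and $\eta>0$, and put $E=\{n:h_n>\tau+\eta\}$. Then $\nu_k(E)\to0$. Otherwise the normalized restrictions to $E$ of a subsequence of $(\nu_k)$ would form a null sequence, giving $\rho(a)\geq\tau+\eta$. Hence $\int(h-\tau)^+d\nu_k\to0$, and the second inequality in \eqref{exact} now yields $\int|h-\tau|\,d\nu_k\to0$.

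The functions $h\mapsto\int|h-\tau|\,d\nu_k$ are continuous and uniformly bounded on the $w^*$-compact set $F(a)$. They tend to $0$ pointwise, hence weakly in $C(F(a))$. So there are convex combinations $\nu_k'$ of the $\nu_j$, $j\geq k$, for which $\int|h-\tau|\,d\nu_k'\to0$ uniformly on $F(a)$. The sequence $(\nu_k')$ is null for $\mathcal C$, and
\[
\sup_{h\in F(a)}\nu_k'\{n:h_n<r\}\leq\frac{1}{\tau-r}\sup_{h\in F(a)}\int|h-\tau|\,d\nu_k'\longrightarrow0.
\]
Thus it is null for the enlarged system too.
\end{proof}

\begin{theorem}\label{closure}
Assume the continuum hypothesis. If $B$ is a boundary for $X$ and $A\subset X$ is bounded, then
\[
\tfrac12\gamma(A)\leq\kk_B(A)\leq\gamma(A).
\]
Both constants are optimal.
\end{theorem}

\begin{proof}
There are only $\mathfrak c$ pairs $(H,r)$ as in Lemma \ref{face}, because each $H$ is closed in $\R^\N$. Enumerate them in order type $\omega_1$. Applying the lemma to each in turn, and taking unions at limit ordinals, we obtain an increasing chain of admissible systems. Finitely many sets from the families in this chain never cover $\N$, since some probability gives their union measure less than $1$. So there is an ultrafilter $\U$ containing none of these sets. It is free, as the singletons are among them.

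For every bounded sequence $(z_n)$ in $X$ we then have
\begin{equation}\label{usimons}
\sup_{b\in B}\lim_{n,\U}b(z_n)\geq\sup_{x^*\in\ball(X^*)}\liminf_nx^*(z_n).
\end{equation}
Indeed, let $r$ be less than the right-hand side, let $H=\{(x^*(z_n))_n:x^*\in\ball(X^*)\}$, and let $a\in l^1$ be the vector chosen for $(H,r)$. If $\sum a_nz_n$ attains its norm at $b\in B$, then $(b(z_n))_n\in F(a)$. Hence $\{n:b(z_n)<r\}\notin\U$ and $\lim_{n,\U}b(z_n)\geq r$.

Now let $(x_n)$ in $A$ and $(x_m^*)$ in $\ball(X^*)$ have iterated limits differing by $d$. The function $f(b)=\lim_{n,\U}b(x_n)$ lies in the pointwise closure of $A$. By \eqref{half} and \eqref{usimons}, with $z_n=x_n-x$, its distance from each $x\in X$ is at least $d/2$. This proves the first inequality.

Every function in the pointwise closure of $A$ is the restriction to $B$ of a point in the $w^*$-closure of $A$ in $X^{**}$, which gives the second inequality. For $B=\ball(X^*)$, equality holds on the left for $A=\ball(l^1)$ and on the right for $A=\ball(c_0)$, see \cite[\S5]{CKS}.
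\end{proof}

\end{document}
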